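# Sharp recovery thresholds in the highest dimensional stochastic blockmodel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rohe, Qin and Fan proved that a regularized maximum likelihood estimator (RMLE) is consistent when blocks have more than $\log^4N$ nodes and between-block edges are very sparse. We prove that the same estimator is consistent down to the information-theoretic threshold $sD(p\|q)=2\log K$, with the sharp constant, provided the blocks are not too small. Here $K$ is the number of blocks and $s$ their size. Unequal sizes and probabilities are allowed. For equal blocks and any growth rate of $K$, we prove an all-or-nothing transition at this threshold. When also $s\to\infty$, we find the sharp thresholds for exact recovery and for weak recovery.

## 1. Setting and earlier work

A stochastic blockmodel on $N$ nodes has blocks $V_1,\dots,V_K$ of sizes $s_a\ge2$ and true labeling $z^*$. Each pair $e=ij$ is an edge ($A_e=1$) independently with probability $P_e=\theta_{z_i^*z_j^*}$. All parameters may depend on $N$, and $K\to\infty$. For a labeling $z:[N]\to[K]$, put
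$$\operatorname{err}(z)=\frac1N\min_{\pi}\#\{i:z_i\ne\pi(z^*_i)\},$$
where $\pi$ ranges over permutations of $[K]$. An estimator is *consistent* if $\operatorname{err}\to0$ in probability. It is *exact* if $\operatorname{err}=0$ with high probability (whp). It achieves *weak recovery* if $\operatorname{err}\le1-c$ whp for some constant $c>0$.

The fibers of $z$, which may be empty, are its *classes*. The **RMLE** $(\hat z,\hat P)$ of [RQF] maximizes the likelihood over all labelings, with one edge probability inside each class and one common probability $\hat r$ on all other pairs.

In the **planted partition model**, $N=Ks$ and $z^*$ is uniform on the set $\mathcal Z$ of labelings whose classes all have size $s$. The edge probability is $p$ within blocks and $q$ between blocks, with $0<q<p<1$. The **balanced MLE** maximizes the number of within-class edges over $\mathcal Z$. Write
$$D=D(p\|q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q},\qquad I=-2\log\Big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\Big).$$

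The best previous results we know of for growing $K$ are the following.

* **The RMLE.** Building on [CWA], Rohe, Qin and Fan [RQF] prove that the RMLE misclusters $o_P(N)$ nodes. They need smallest block size $s\gg\log^\beta N$ with $\beta>4$, and within-block probabilities between $1/\log N$ and $1-1/\log N$. Between-block probabilities must be $o(s/(N\log N))$ outside a small exceptional set $Q$, and an identifiability condition must hold. Their error count $N_e$ is at most $2N\operatorname{err}$.
* **Consistency.** Zhang and Zhou [ZZ] prove consistency, with the minimax rate, when $sI/\log K\to\infty$. They prove inconsistency when $sI=O(1)$. Gösgens and Dreveton [GD] efficiently recover blocks of slowly diverging size, but need $q=o(N^{-4/5})$.
* **Exact recovery.** Sharp constants are known for bounded $K$ [ABH, MNS, AbS] and for $K=N^{o(1)}$ [ZZ]. For general $K$, Chen and Xu [CX] locate the threshold up to constant factors.
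* **Weak recovery.** Banks et al. [BMNN] bound the threshold for large fixed $K$. For $1\ll K\ll N$ and bounded average degree, Chin, Mossel, Sohn and Wein [CMSW] prove impossibility when $d\lambda<1$ and possibility when $d\lambda>14$. In our notation, $d\lambda=s(p-q)$.

Related sharp thresholds are known for a single hidden community [HWX] and for subgraphs planted with all their edges present [MNSSZ].

## 2. Results

In a general blockmodel, let $p_a=\theta_{aa}$ and let $\bar q$ be the average of $P_e$ over between-block pairs. Define the signal $S$ and the regularization bias $B$ by
$$J_a=(\sqrt{p_a}-\sqrt{\bar q})^2,\qquad S=\sum_a\binom{s_a}2J_a,\qquad B=\sum_{e\text{ between blocks}}D(P_e\|\bar q).$$
Throughout, $\varepsilon\in(0,1/2]$ is fixed.

**Theorem 1 (the RMLE).** *Suppose $\bar q\le1-\varepsilon$, $\bar q<\min_ap_a$, and*

* *(H1) $J_a\ge\varepsilon SK/N^2$ for all $a$, and $B=o(S)$;*
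* *(H2) $s_aD(p_a\|\bar q)\ge(2+\varepsilon)\log K$ for all $a$;*
* *(H3) $\min_as_ap_a\gg\log\log K$ and $S\gg K\log K$.*

*Then the RMLE is consistent.*

Let $M$ be the expected number of edges. When $\bar q\ll p_a$ and most edges lie within blocks, $J_a\sim p_a$ and $S\sim M$. Condition (H1) then corresponds to the identifiability condition of [RQF] and to the bias bound $B=o(M)$ in their Lemma 6.2. Conditions (H2) and (H3) replace their size and sparsity assumptions, and even allow $\bar q/p_a\to1$. The remark in Section 4 discusses their set $Q$.

In the planted partition model with $q\le1-\varepsilon$, (H1) is automatic. By (6) below, the other conditions hold if
$$sD\ge(2+\varepsilon)\log K,\qquad sp\gg\log\log K,\qquad s^2p\gg\log K.$$
The last condition cannot be dropped.

**Proposition 2.** *In the planted partition model, suppose $s\ll\sqrt{\log N}$ and $1/N\ll q\le N^{-\varepsilon}$. Then the RMLE has $\operatorname{err}\to1$ and $N_e/N\to1$ in probability.*

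So for fixed $p$ and such $q$, the block size $\log^{\beta}N$ in [RQF] can be lowered to any $s\gg\sqrt{\log N}$, and $\sqrt{\log N}$ is the critical order. The next theorem shows that no estimator can improve the constant $2$ in (H2).

Theorems 3–5 concern the planted partition model.

**Theorem 3 (all or nothing).** *Let $s\ge2$ be arbitrary.*

* *(a) If $(1-p)^s\to0$ and $sD\ge(2+\varepsilon)\log K$, the balanced MLE is consistent.*
* *(b) If $(1-p)^s\to0$ and $sD\le(2-\varepsilon)\log K$, every estimator has $1-\operatorname{err}\le1/s+o_P(1)$.*
* *(c) If $(1-p)^s\not\to0$, no estimator is consistent.*

By Hall's theorem, every fixed labeling in $\mathcal Z$ has accuracy at least $1/s$. So in case (b) the data give no asymptotic gain in accuracy.

**Theorem 4 (exact recovery).** *Let $s\to\infty$ and*
$$\Delta=\min\Big\{\frac{sI}{\log N},\ \frac{sD}{2\log K}\Big\}.$$
*If $\liminf\Delta>1$, the balanced MLE is exact. If $\limsup\Delta<1$, every estimator has $\mathbb P(\operatorname{err}=0)\to0$.*

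Either term can be the smaller one. For example, the second is smaller when $p=0.99$, $q=1/2$ and $K=N^{1-o(1)}$.

For bounded within-block degree we use one external result. Let $e(U)$ be the number of edges inside $U$. In $G(n,\mu/n)$, the maximum density $\max_{U\neq\emptyset}e(U)/|U|$ converges in probability to a constant $\varrho(\mu)$ [AnS]. The function $\varrho$ is continuous, and $\varrho(\mu)>1$ for $\mu>1$ [DD, Section 2.1]. By monotone coupling, the same limit holds whenever $np\to\mu>0$.

**Theorem 5 (weak recovery).** *Let $s\to\infty$, $sp\to\mu<\infty$, and $\log(p/q)/\log K\to\gamma\in[0,\infty]$.*

* *(a) If $\mu>1$ and $\gamma\varrho(\mu)>1$, weak recovery is possible. This also holds for independent uniform labels, with $s=N/K$.*
* *(b) If $\mu\le1$, or if $\mu>1$ and $\gamma\varrho(\mu)<1$, every estimator has $\operatorname{err}\to1$ in probability.*

The model of [CMSW], with fixed $d$ and $0<\lambda<1$, has $\mu=d\lambda$ and $\gamma=1$. Part (a) therefore lowers their constant $14$ to $1$, which matches their lower bound.

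These results are statistical: the estimators use exhaustive search. We do not treat the critical windows, and we do not know whether the $\log\log K$ in (H3) is needed for the RMLE.

## 3. Tools

The letters $c,C$ denote positive constants that may depend on fixed parameters.

A *cell* of $z$ is a nonempty intersection of a class with a block. Let $u_a(z)$ be the number of nodes of $V_a$ outside a largest cell of $V_a$, and let $u=\sum_au_a$. Let $v(z)$ be the number of nodes outside a largest class. Let $\mathrm{Cut}_a(z)$ be the set of pairs in $V_a$ that $z$ separates, and let $\mathrm{Cut}=\bigcup_a\mathrm{Cut}_a$.

Every node of $V_a$ is separated from at least $u_a$ others in $V_a$, so
$$|\mathrm{Cut}_a|\ge s_au_a/2.\tag{1}$$
A labeling is determined by the set of nodes outside the chosen largest cells, the labels of those nodes, and one label per block. A similar encoding uses the largest class. Hence
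$$\sum_zK^{-u(z)}\le2^NK^K,\qquad\sum_zK^{-v(z)}\le2^NK.\tag{2}$$

These bounds explain the threshold. A displaced node loses about $sD/2$ or more in log-likelihood and gains $\log K$ in entropy. The main point is that the loss can be controlled uniformly using only the $2^s$ subsets of each block, rather than its $K^s$ labelings.

Write $f_y(1)=y$ and $f_y(0)=1-y$. Given $0<q<p\le1$, set
$$\ell_e=\log\frac{f_p(A_e)}{f_q(A_e)},\qquad \ell(E)=\sum_{e\in E}\ell_e,\qquad\kappa=1+\log\frac pq.$$
Since $D\ge p\log(p/q)-p$,
$$\kappa\le2+D/p,\qquad D/\kappa\ge\tfrac13\min(D,p).\tag{3}$$
We also use the standard inequalities $(\sqrt x-\sqrt y)^2\le D(x\|y)$ and $I\le D\le\log(p/q)$.

**Lemma 6.** *If $A_e\sim\mathrm{Ber}(p)$, then $\mathbb E\ell_e^2\le2\kappa D$, and $\log\mathbb Ee^{-t\ell_e}\le-tD+t^2\kappa D$ for $0\le t\le1$.*

*Proof.* Let $\phi(x)=e^{-x}-1+x$. Then $\mathbb E\phi(\ell_e)\le D$. For $x\le0$, the power series gives $x^2\le2\phi(x)$ and $\phi(tx)\le t^2\phi(x)$. For $x\ge0$, we have $x^2/(2+x)\le\phi(x)\le x^2/2$. Since $\ell_e\le\log(p/q)$, it follows that $\ell_e^2\le2\kappa\phi(\ell_e)$ and $\phi(t\ell_e)\le t^2\kappa\phi(\ell_e)$. Finally, $\log\mathbb Ee^{-t\ell_e}\le-tD+\mathbb E\phi(t\ell_e)$. ∎

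**Lemma 7 (all cuts of a block).** *Consider a block of size $s$ with edge probability $p$, and fix $\eta\in(0,1)$. There is a random variable $W\ge0$ such that the cut of every partition of the block satisfies*
$$\ell(\mathrm{Cut})\ge(1-\eta)D|\mathrm{Cut}|-W.$$
*Moreover,*
$$\mathbb EW\le\frac{4\kappa s}{\eta}\exp\Big(-\frac{\eta^2sD}{8\kappa}\Big).\tag{4}$$
*If $t>0$ satisfies $\mathbb Ee^{t((1-\eta)D-\ell_e)}\le1$, then*
$$\mathbb P(W\ge x)\le2^se^{-tx/2}.\tag{5}$$

*Proof.* For a subset $U$ of the block, let $\partial U$ be the set of pairs of the block with exactly one end in $U$. Put
$$W=2\max_{|U|\le s/2}\big[(1-\eta)D|\partial U|-\ell(\partial U)\big].$$
Given a partition, include each part in $U$ independently with probability $1/2$. Each cut pair lies in $\partial U$ with probability $1/2$, and no other pair ever does. Since $U$ and its complement have the same boundary, averaging gives the first claim.

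Suppose $\mathbb Ee^{t((1-\eta)D-\ell_e)}\le e^{-\psi}$ with $\psi\ge0$. Since $|\partial U|\ge s|U|/2$ for $|U|\le s/2$, summing over $U$ gives $\mathbb Ee^{tW/2}\le(1+e^{-\psi s/2})^s$. Taking $\psi=0$ gives (5). Lemma 6 allows $t=\eta/(2\kappa)$ and $\psi=\eta^2D/(4\kappa)$, and Jensen's inequality then gives (4). ∎

For a set $E$ of pairs, put $H_E(R,P)=\sum_{e\in E}(\sqrt{R_e}-\sqrt{P_e})^2$. We omit $E$ when it contains all pairs. The next lemma is a code-length bound in the style of Barron and Cover [BC].

**Lemma 8.** *Let $t\in[1/2,1)$. For each labeling $z$ fix a set of pairs $E(z)$ and a number $w(z)$, with $\sum_ze^{-w(z)}\le1$. With probability at least $1-e^{-N}$,*
$$t\sum_{e\in E(\hat z)}\log\frac{f_{\hat P_e}(A_e)}{f_{P_e}(A_e)}+(1-t)H_{E(\hat z)}(\hat P,P)\le w(\hat z)+4N.$$

*Proof.* The weighted AM–GM inequality gives
$$x^ty^{1-t}\le(2t-1)x+(2-2t)\sqrt{xy}=tx+(1-t)y-(1-t)(\sqrt x-\sqrt y)^2.$$
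So if a fixed pair $(z,R)$ replaces $(\hat z,\hat P)$, the exponential of the left side of the lemma has mean at most $1$.

Given $z$, the fitted probabilities are empirical edge densities. A class of size $m$ has $\binom m2+1\le2^m$ possible densities. The fitted matrix therefore has at most $N^22^N\le8^N$ possible values. Markov's inequality and a union bound finish the proof. ∎

## 4. The regularized estimator

### Proof of Theorem 1

If $p_a\ge4\bar q$, then $J_a\ge p_a/4$. Otherwise $D(p_a\|\bar q)\le(p_a-\bar q)^2/(\bar q(1-\bar q))\le9J_a/\varepsilon$. Thus
$$J_a\ge c\min\{p_a,D(p_a\|\bar q)\}.\tag{6}$$
By (H2) and (H3), $\min_as_aJ_a\to\infty$. Hence $N+K\log K+B=o(S)$.

**Step 1: a coarse bound.** Let $P^0$ equal $p_a$ within $V_a$ and $\bar q$ between blocks. Put $Y=\sum_e\log(f_{P_e}(A_e)/f_{P^0_e}(A_e))$. Then $\mathbb EY=B$ and $\mathbb Ee^{-Y}\le1$, so $Y=O_P(B+1)$. Since $(z^*,P^0)$ is feasible for the RMLE,
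$$\sum_e\log\frac{f_{\hat P_e}(A_e)}{f_{P_e}(A_e)}\ge-Y.\tag{7}$$
Apply Lemma 8 to all pairs, with $t=1/2$ and $w=(v+1)\log K+N\log2$, as (2) permits. This gives
$$H(\hat P,P)\le2v(\hat z)\log K+O_P(N+B).\tag{8}$$
Also $H(P,P^0)\le B$, so $H(\hat P,P^0)\le2H(\hat P,P)+2B$.

**Step 2: comparing rows.** This step is a variant of the pairing argument of [CWA]. Give each node $i\in V_a$ the weight $m_i=(s_a-1)J_a$.

A set of weight $o(S)$ has $o(N)$ nodes. Indeed, for any fixed $\xi>0$, blocks smaller than $\xi N/K$ contain at most $\xi N$ nodes. By (H1), every other node has weight at least $\xi\varepsilon S/(2N)$.

Let $H_i=\sum_{k\ne i}\big(\hat P_{ik}^{1/2}-(P^0_{ik})^{1/2}\big)^2$, and call $i$ *good* if $H_i<m_i/2$. The other nodes have total weight at most $4H(\hat P,P^0)$. If $i$ and $j$ lie in different blocks but in the same class of $\hat z$, then $\hat P_{ik}=\hat P_{jk}$ for $k\ne i,j$. Therefore
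$$m_i+m_j=\sum_{k\ne i,j}\Big(\sqrt{P^0_{ik}}-\sqrt{P^0_{jk}}\Big)^2\le2(H_i+H_j).$$
So good nodes from different blocks lie in different classes.

**Step 3: locating $\hat r$.** By (H1), $\binom{s_a}2\le N^2/(\varepsilon K)$, so every block has size $o(N)$. On the event $v(\hat z)\le N/\log K$, Steps 1 and 2 show that all but $o_P(N)$ nodes are good and lie in one class, hence in one block. So this event has probability $o(1)$.

Thus whp at least $Nv(\hat z)/2\ge N^2/(2\log K)$ pairs have fitted value $\hat r$. Since $\sum_e(\sqrt{P^0_e}-\sqrt{\bar q})^2=S$,
$$\frac{N^2}{2\log K}\big(\sqrt{\hat r}-\sqrt{\bar q}\big)^2\le2H(\hat P,P^0)+2S=O_P(S\log K).$$
Put $\delta=K^{-1/3}$. By (H1), whp
$$|\sqrt{\hat r}-\sqrt{\bar q}|\le\delta\sqrt{J_a}\quad\text{for all }a.\tag{9}$$
We work on this event.

**Step 4: the cost of cutting blocks.** Define $r_a$ by $\sqrt{r_a}=\sqrt{\bar q}+\delta\sqrt{J_a}$, and let $D_a=D(p_a\|r_a)$. For large $K$ we have
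$$\delta^2p_a\le r_a\le1-\varepsilon/2,\qquad 0\le r_a-\hat r\le p_a-r_a,\qquad D_a\ge(1-\delta)^2J_a.$$
We claim that eventually
$$s_aD_a\ge(2+\varepsilon/2)\log K\quad\text{for all }a.\tag{10}$$
If $\bar q\le\delta p_a$, then $r_a\le4\delta p_a$. So $s_aD_a\ge s_ap_a(\log\frac1{4\delta}-1)\gg\log K$. If $\bar q>\delta p_a$, then
$$D(p_a\|\bar q)-D_a=\int_{\bar q}^{r_a}\frac{p_a-y}{y(1-y)}\,dy\le C\sqrt{p_aJ_a}\cdot\delta\sqrt{J_a/\bar q}\le C\sqrt\delta\,D(p_a\|\bar q),$$
and (H2) gives (10).

Fix $t\in[1/2,1)$ and $\eta>0$ with $t(1-\eta)(1+\varepsilon/4)>1$. Apply Lemma 7 to $V_a$ with the pair $(p_a,r_a)$, and write $\ell^a,\kappa_a,W_a$ for the resulting quantities. We have $\kappa_a\le1+\log K$. By (3), (10) and (H3), $\min_as_aD_a/\kappa_a\gg\log\log K$. So (4) gives $\sum_aW_a=o_P(N)$.

We now pass from $r_a$ to $\hat r$. Let $\mathrm{Cut}_a=\mathrm{Cut}_a(\hat z)$ have $n$ pairs and edge density $x$. Concavity of the log-likelihood in its parameter gives
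$$\sum_{e\in\mathrm{Cut}_a}\log\frac{f_{\hat r}(A_e)}{f_{r_a}(A_e)}\le\frac{y}{1-r_a}\,n(r_a-x),\qquad y=\frac{r_a-\hat r}{r_a}\in[0,1].$$
The right side is nonpositive unless $x<r_a$. In that case $p_a<1$, and $\tau_a=\log\frac{p_a(1-r_a)}{r_a(1-p_a)}\ge\log(1+y)\ge y/2$. Moreover,
$$\tau_an(r_a-x)=-\ell^a(\mathrm{Cut}_a)-nD(r_a\|p_a)\le W_a.$$
In both cases, therefore,
$$\sum_{e\in\mathrm{Cut}_a}\log\frac{f_{p_a}(A_e)}{f_{\hat r}(A_e)}\ge(1-\eta)D_a|\mathrm{Cut}_a|-CW_a.\tag{11}$$

**Step 5: conclusion.** Let $G=\sum_aD_a|\mathrm{Cut}_a|$. By (1) and (10), $G\ge(1+\varepsilon/4)u(\hat z)\log K$. Apply Lemma 8 with $E(z)$ the complement of $\mathrm{Cut}(z)$ and $w=(u+K)\log K+N\log2$. Combining it with (7) and (11) gives
$$(1-\eta)G-\frac{u(\hat z)\log K}t+\frac{1-t}tH_{E(\hat z)}(\hat P,P)\le Y+\frac{K\log K+5N}t+C\sum_aW_a=o_P(S).$$
By the choice of $t$ and $\eta$, the first two terms together are at least $cG$. So $G$ and $H_{E(\hat z)}(\hat P,P)$ are both $o_P(S)$.

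By (9), each pair in $\mathrm{Cut}_a$ contributes at most $4D_a$ to $H(\hat P,P)$. Hence $H(\hat P,P^0)=o_P(S)$. By (1), the nodes outside the largest cells have total weight $O(G)=o_P(S)$.

By Step 2, all but $o_P(N)$ nodes are good and lie in the largest cell of their block. Two such nodes share a class exactly when they share a block. Hence $\operatorname{err}(\hat z)=o_P(1)$. ∎

**Remark (the setting of [RQF]).** The proof in [RQF] goes through the bound $B=o(M)$. That bound follows from $|Q|=o(Ns/\log^2N)$, where $|Q|$ counts node pairs. It does not follow from their stated condition $|Q|=o(Ns)$, because one such pair can contribute order $\log N$ to $B$. This is why we state a bias bound as a hypothesis.

Given $B=o(M)$, their theorem follows from (8), which uses none of (H1)–(H3) and holds for every $K\ge2$. Their assumptions give $M\gg N\log K$, so $H(\hat P,P)=o_P(M)$. Blocks involved in $Q$ contain at most $2|Q|/s=o(N)$ nodes. For two other blocks, their identifiability condition forces $\max(p_a,p_b)\ge cMK/N^2$. If both blocks have size at least $\xi N/K$, the corresponding rows of $\sqrt P$ are at squared distance at least $c\xi M/N$. The comparison in Step 2 then gives $N_e\le2\xi N+o_P(N)$ for every $\xi>0$.

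### Proof of Proposition 2

Fix $L,\xi>0$, and call a class of $\hat z$ *small* if it has at most $Ls$ nodes. Under either loss, a class contains at most $s$ correctly clustered nodes. So the classes that are not small contain at most $N/L$ such nodes. It suffices to show that whp the small classes contain fewer than $\xi N$ nodes.

Whp the graph has $O(Ns+N^2q)$ edges. Whp any two disjoint sets of at least $\xi N/3$ nodes are joined by an edge, since the failure probability is at most $3^Ne^{-q\xi^2N^2/9}$.

Suppose these events hold and the small classes contain at least $\xi N$ nodes. Then at least $cN^2$ pairs lie between classes, so $\hat r\le N^{-\varepsilon/2}$. Also, some edge joins two different small classes. Merge these two classes, give the merged class probability $1/2$, and keep all other parameters. The log-likelihood increases by at least $\log(1/\hat r)-2L^2s^2\log2>0$. This contradicts optimality. ∎

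## 5. All or nothing

From now on we work in the planted partition model. Let $\mathrm{In}$ be the set of within-block pairs, so $|\mathrm{In}|=s(N-K)/2$. Split the within-class pairs of $z$ into $\mathrm{Keep}(z)$, those in $\mathrm{In}$, and $\mathrm{New}(z)$, the rest. Put $x(z)=|\mathrm{Keep}(z)|/|\mathrm{In}|$. By (1),
$$u(z)\le(1-x(z))(N-K).\tag{12}$$
The log-likelihood ratio of $z$ to $z^*$ is $\ell(\mathrm{New}(z))-\ell(\mathrm{Cut}(z))$. Given $z^*$ and the within-block edges, $e^{\ell(\mathrm{New}(z))}$ has mean $1$.

**Lemma 9.** *(i) Let $m_e$ be the posterior probability that $e\in\mathrm{In}$, given some observation. If $\mathbb E\sum_{e\in\mathrm{In}}m_e=o(Ns)$, then every estimator based on that observation, randomized or not, has $1-\operatorname{err}\le1/s+o_P(1)$.*

*(ii) The hypothesis of (i) holds for the observation $A$ if, for every $\xi>0$, there is $c>0$ such that whp*
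$$K^{-N}\sum_{z\in\mathcal Z:\,x(z)\ge\xi}e^{\ell(\mathrm{Keep}(z))}\le K^{-cN}.\tag{13}$$

*Proof.* (i) We have $\mathbb E\sum_em_e^2=\mathbb E\sum_{e\in\mathrm{In}}m_e=o(Ns)$. Fix $L$. Estimated classes larger than $Ls$ contain at most $N/L$ correctly labeled nodes. The other classes contain at most $LNs$ pairs. By Cauchy–Schwarz, the expected number of these pairs that lie in $\mathrm{In}$ is $o(Ns)$.

Let $n_a$ count the correctly labeled nodes of $V_a$ in these other classes. Then
$$\sum_a(n_a-1)_+\le\Big(K\sum_an_a(n_a-1)\Big)^{1/2}=o_P(N).$$
So at most $K+N/L+o_P(N)$ nodes are correct, and $L$ is arbitrary.

(ii) We use the planting argument of [AC], as in [MNSSZ]. The density of $A$ with respect to $G(N,q)$ is
$$Z=\frac1{|\mathcal Z|}\sum_{z\in\mathcal Z}e^{\ell(\mathrm{Keep}(z))+\ell(\mathrm{New}(z))}.$$
Hence $\mathbb P(Z\le e^{-N})\le e^{-N}$. Let $Z_\xi$ be the part of $Z$ coming from labelings with $x(z)\ge\xi$. Note that $|\mathcal Z|=N!/(s!)^K\ge K^Ne^{-N}$. On the event (13), the mean of $Z_\xi$ given $z^*$ and the within-block edges is thus at most $e^NK^{-cN}$.

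So the posterior mass $Z_\xi/Z$ tends to $0$ in probability for each $\xi$. The expected posterior mean of $x(z)$ therefore tends to $0$, and it equals $\mathbb E\sum_{e\in\mathrm{In}}m_e/|\mathrm{In}|$. ∎

We also use a more informative observation. Generate $A$ as the union of an independent $G(N,q)$ and a graph $A'$ that has only within-block edges, each with probability $(p-q)/(1-q)\le p$. An estimator based on $A$ is a randomized estimator based on $A'$.

Given $A'$, the labeling $z^*$ is uniform on the elements of $\mathcal Z$ that are constant on components of $A'$. Components of equal size are therefore exchangeable. Suppose $i$ and $j$ lie in different components, and $n\ge2$ components have the same size as that of $j$. Since a block contains at most $s$ components,
$$\mathbb P(z_i^*=z_j^*\mid A')\le s/(n-1).\tag{14}$$

### Proof of Theorem 3

Let $T=N(sD+\log K)$. We first show that $(1-p)^s\to0$ implies
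$$\max_z\big[D|\mathrm{Cut}(z)|-\ell(\mathrm{Cut}(z))\big]=o_P(T),\qquad\ell(\mathrm{In})-D|\mathrm{In}|=o_P(T).\tag{15}$$
By passing to subsequences, we may assume either that $sp\to\infty$, or that $s$ is constant and $p\to1$.

In the first case, (3) gives $\kappa=o(T/N)$. By Lemma 7, the maximum in (15) is at most $\eta T+\sum_aW_a=\eta T+o_P(T)$ for each fixed $\eta$. By Lemma 6, $\operatorname{Var}\ell(\mathrm{In})\le\kappa T=o(T^2)$.

In the second case, each $e\in\mathrm{In}$ satisfies
$$\mathbb E|\ell_e-D|\le2(1-p)\Big(\kappa+\log\frac1{1-p}\Big)=o(1+D).$$
So $\sum_{e\in\mathrm{In}}|\ell_e-D|=o_P(T)$. This proves (15).

**(a)** Each balanced partition has $K!$ labelings. By (2), the sum of $K^{-u}$ over balanced partitions is at most $2^NK^K/K!\le e^{2N}$. By Markov's inequality, whp $\ell(\mathrm{New}(z))\le u(z)\log K+3N$ for all $z\in\mathcal Z$.

By (1) and (15), the balanced MLE satisfies
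$$\ell(\mathrm{New})\ge\ell(\mathrm{Cut})\ge usD/2-o_P(T).$$
Thus $u\,(sD/2-\log K)=o_P(T)$, which gives $u=o_P(N)$. Blocks with $u_a<s/2$ have distinct majority labels, so $\operatorname{err}\le2u/N$.

**(b)** Here $T=O(N\log K)$. By (15) and (12), uniformly over $z$ with $x(z)\ge\xi$,
$$\frac{\ell(\mathrm{Keep}(z))}{\log K}\le\Big(1-\frac\varepsilon2\Big)x(z)(N-K)+o_P(N)\le N-K-u(z)-\frac{\varepsilon\xi N}4+o_P(N).$$
Now (2) gives (13), and Lemma 9 applies.

**(c)** Pass to a subsequence with $(1-p)^s\ge c$. The blocks are independent, so whp $A'$ has at least $cN/2$ isolated nodes. Let $z'$ be a posterior sample given $A'$. By (14), $z'$ separates, in expectation, at least a fraction $c/2-o(1)$ of $\mathrm{In}$.

The pairs $(z',A')$ and $(z^*,A')$ have the same law. A consistent estimator would therefore be close to both labelings, giving $\operatorname{err}(z')=o_P(1)$. This contradicts $|\mathrm{Cut}(z')|\le(s-1)N\operatorname{err}(z')$. ∎

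## 6. Exact recovery: proof of Theorem 4

Write $p=\sin^2\varphi$ and $q=\sin^2\varphi'$ with $0<\varphi'<\varphi<\pi/2$. Then $e^{-I/2}=\cos(\varphi-\varphi')\ge\cos\varphi$, so
$$1-p\le e^{-I}.\tag{16}$$

### Achievability

Assume $sI\ge(1+\varepsilon)\log N$ and $sD\ge(2+\varepsilon)\log K$. Fix $\eta>0$ and $\xi\in(0,1/2)$ such that
$$(1-2\eta)(1+\varepsilon/2)\ge1+\varepsilon/4,\qquad(1-\xi)(1+\varepsilon/4)\ge1+\varepsilon/8.$$
For a balanced partition $z$, call block $a$ *heavy* if $u_a\ge\xi s$, and *light* otherwise.

**Step 1: heavy blocks are costly.** We claim that (5) applies with some $t$ satisfying $tD\ge cI$. If $I\le8/\eta$, take $t=\eta/(2\kappa)$ and use (3), $D\ge I$ and $p\ge1-e^{-I}$. If $I>8/\eta$, take $t=I/(4D)\le1/4$. Then (16) gives
$$\mathbb Ee^{-t\ell_e}\le e^{-tD}+(1-p)^{3/4}\le2e^{-I/4},$$
so $\mathbb Ee^{t((1-\eta)D-\ell_e)}\le2e^{-\eta I/4}<1$.

By (5), $\mathbb P(W_a>\eta\xi s^2D/2)\le2^se^{-cs^2I}=o(1/N)$. So the event $\mathcal G$ that $W_a\le\eta\xi s^2D/2$ for all $a$ holds whp. On $\mathcal G$, Lemma 7 and (1) give, for every $z$ and every heavy block,
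$$\ell(\mathrm{Cut}_a)\ge(1-2\eta)u_asD/2\ge(1+\varepsilon/4)u_a\log K.\tag{17}$$

**Step 2: frames.** Each light block has its *own class*, the one containing most of it. These classes are distinct. The *frame* of $z$ consists of the set of light blocks together with their own classes.

Suppose there are $h$ heavy blocks, and $m$ nodes of light blocks lie outside their own classes. These $m$ nodes are replaced by $m$ nodes taken from among themselves and the heavy blocks. The number of frames with given $(h,m)$ is therefore at most
$$K^h\binom Nm\binom{m+hs}m\,m!\le K^hN^m2^{m+hs}.\tag{18}$$
Only the true partition has $h=m=0$.

Fix a frame, and let $\Gamma$ be the set of $hs$ nodes outside its classes. A partition with this frame is determined by its restriction to $\Gamma$. Put $\omega(z)=\prod_{a\text{ heavy}}K^{-(1+\varepsilon/4)u_a}$. We claim that
$$\sum_{z\text{ with this frame}}\omega(z)\le K^{-chs}.\tag{19}$$

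For a heavy block let $b_a=|V_a\setminus\Gamma|$. Exactly $\sum b_a$ nodes of $\Gamma$ come from light blocks, and they have at most $K^{\sum b_a}$ labelings. For each heavy block, sum its factor in $\omega$ over the labelings of $V_a\cap\Gamma$ that make it heavy. There are two cases.

* A largest cell lies in $\Gamma$. Choose that cell, its label, and the labels of the other $u_a-b_a$ nodes of $V_a\cap\Gamma$. The contribution is at most $2^sK^{1-b_a-\varepsilon\xi s/4}$.
* A largest cell lies in the own class of a light block. It then has fewer than $\xi s$ nodes, so $u_a>(1-\xi)s$. The contribution is at most $K^{s-b_a-(1+\varepsilon/8)s}$.

Since $K,s\to\infty$, the two contributions total at most $K^{-b_a-cs}$. Multiplying over heavy blocks proves (19).

**Step 3: a fractional moment.** Write the log-likelihood ratio of $z$ to $z^*$ as
$$X+Y(z)-\sum_{a\text{ heavy}}\ell(\mathrm{Cut}_a).$$
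Here $X+Y(z)$ collects the terms from new pairs and from cut pairs of light blocks. A term goes into $Y(z)$ if both ends of its pair lie in $\Gamma$, and into $X$ otherwise.

The pairs appearing in $X$ depend only on the frame. So $X$ is common to all these $z$ and independent of the family $(Y(z))_z$. Also $\mathbb Ee^{Y(z)}=1$.

Each pair appearing in $X$ contributes a factor $e^{-I/2}$ to $\mathbb Ee^{X/2}$. There are at least $2m(1-\xi)s$ such pairs. Indeed, each of the $m$ departing nodes and each of the $m$ replacements is paired with at least $(1-\xi)s$ nodes that stay in their own class.

We now use (17) and Gallager's square-root bound [G]. The probability that $\mathcal G$ holds and some $z$ with this frame is at least as likely as $z^*$ is at most
$$\mathbb E\Big[\Big(e^X\sum_z\omega(z)e^{Y(z)}\Big)^{1/2}\Big]\le e^{-(1-\xi)msI}K^{-chs/2}.$$
The inequality uses independence, Jensen's inequality and (19). By (18), the balanced MLE fails with probability at most
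$$\mathbb P(\mathcal G^c)+\sum_{(h,m)\ne(0,0)}\big(2Ne^{-(1-\xi)sI}\big)^m\big(2^sK^{1-cs/2}\big)^h=o(1).$$

### Impossibility

We argue along subsequences. If $sD\le(2-\varepsilon)\log K$ and $sI\to\infty$, then (16) and Theorem 3(b) give the claim. It remains to treat $sI\le(1-\varepsilon)\log N$.

**Step 1: a binomial estimate.** Let $n=s-1$, $r=\sqrt{pq}\,e^{I/2}$ and $\tau=\log\frac{p(1-q)}{q(1-p)}$. Let $d$ be an integer median of $R\sim\mathrm{Bin}(n,r)$, and let $\sigma^2=nr(1-r)$. Put
$$\alpha=\mathbb P(\mathrm{Bin}(n,p)\le d),\qquad\beta=\mathbb P(\mathrm{Bin}(n,q)\ge d).$$
The mass functions of these two binomials are $e^{-nI/2\pm\Lambda(j)/2}\,\mathbb P(R=j)$, where their log-ratio $\Lambda$ is affine with slope $\tau$. Also $\mathbb E|R-d|\le\sigma$. Apply Jensen's inequality conditionally on $R\le d$, and on $R\ge d$. Each event has probability at least $1/2$, so
$$\alpha\beta\ge\tfrac14e^{-nI-2\tau\sigma}.$$

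Direct calculation gives $4r(1-r)\sinh^2(\tau/4)=e^I-1$. If $\tau\le4I$, then $\tau^2r(1-r)\le4I^2$. Otherwise $e^I-1\le Ie^{\tau/4}$, and the identity gives $\tau^2r(1-r)\le CI$. Hence
$$\tau\sigma\le C\big(\sqrt{sI}+sI/\sqrt s\big)=o(\log N),$$
and $N\alpha\beta\to\infty$.

**Step 2: rotating three nodes.** Take three disjoint groups of $\lfloor K/3\rfloor$ blocks. Call a node *weak* if it has at most $d$ neighbors in its own block. Let $w_g$ count the weak nodes in group $g$.

Each edge affects only two of the indicators summed in $w_g$. So each nonconstant component of the Hoeffding decomposition receives contributions from at most two indicators. This gives $\operatorname{Var}w_g\le2\mathbb Ew_g$. Thus $w_g\ge N\alpha/8$ whp. Condition on the within-block edges.

For $i,j$ in different blocks, let $\chi_{ij}$ indicate that $i$ has at least $d$ neighbors in the block of $j$, not counting $j$. It has mean $\beta$. Let
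$$\Xi=\sum\chi_{ij}\chi_{jk}\chi_{ki},$$
summed over weak $i,j,k$ in groups $1,2,3$ respectively. For each triple counted, put $i$ in the place of $j$, $j$ in the place of $k$, and $k$ in the place of $i$. This does not decrease the number of within-class edges. Different triples give different partitions.

The three families of indicators are independent. Within a family, indicators with different first indices are independent. So $\mathbb E\chi_{ij}\chi_{i'j'}\le\beta^2+\beta\,1\{i=i'\}$, and
$$\frac{\mathbb E\Xi^2}{(\mathbb E\Xi)^2}\le\prod_{g=1}^3\Big(1+\frac1{w_g\beta}\Big)\to1,\qquad\mathbb E\Xi=w_1w_2w_3\beta^3\to\infty.$$
Thus $\Xi\to\infty$ in probability. The posterior mass of the true partition is at most $1/(1+\Xi)$. For every $L$, any estimator therefore succeeds with probability at most $\mathbb P(\Xi<L)+1/L$. ∎

## 7. Bounded degree: proof of Theorem 5

**The case $\mu\le1$.** Let $(i,j)$ be a uniformly random ordered within-block pair. The component of $j$ in $A'$ is dominated by a branching process with $\mathrm{Bin}(s,p)$ offspring. The limiting Poisson($\mu$) process dies out. So the component size is tight, and whp the component does not contain $i$.

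Fix $k$. Components of size at most $k$ whose size occurs fewer than $N/\sqrt K$ times cover at most $k^2N/\sqrt K=o(N)$ nodes. By (14), whp the posterior probability that $z_i^*=z_j^*$ is at most $s/(N/\sqrt K-1)=o(1)$. Lemma 9(i), applied to $A'$, proves (b) in this case.

**Regular blocks.** Now let $\mu>1$, write $\varrho=\varrho(\mu)$, and fix $\eta>0$. For a constant $\zeta>0$, call a block *regular* if:

* it has at most $2s$ nodes and at most $\mu s$ edges;
* its maximum subgraph density is within $\eta$ of $\varrho$;
* each subset $U$ with $|U|\le\zeta s$ has $e(U)\le(1+\eta)|U|$.

For a block with at most $2s$ nodes, a union bound shows that the last condition fails with probability at most $\sum_{1\le k\le\zeta s}(C(k/s)^\eta)^k$. This is $o(1)$ for small $\zeta$, which we fix. So each block is regular whp.

The numbers of nodes and edges in a block have second moments $O(s^2)$. Hence irregular blocks contain $o_P(N)$ nodes and edges in total. The expected number of within-block cycles of any fixed length is $O(K)=o(N)$. Whp there are $O(N)$ within-block edges. All these statements also hold for independent uniform labels, since a given block then has size $(1+o_P(1))s$.

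**Proof of (a).** Let $g=\min(\gamma,1)$, so $g\varrho>1$. Choose $\eta$ so that $t=1+2\eta<g(\varrho-\eta)$. Among *partial* labelings $z$ with labels in $[K]$ and classes of size at most $2s$, maximize
$$\Phi(z)=g\cdot\#\{\text{within-class edges}\}-t\cdot\#\{\text{labeled nodes}\}.$$
The estimator is any extension of a maximizer to all nodes.

In a regular block, a densest subgraph has density above $1+\eta$, so it has more than $\zeta s$ nodes. Giving each such subgraph its true label shows that $\max\Phi\ge cN$ whp.

Call the connected components of the cells of $z$ its *pieces*, and let $k(z)$ be their number. A partial labeling is determined by its domain, the set of within-block edges that it keeps inside classes, and one label per piece. So whp
$$\sum_zK^{-k(z)}\le e^{CN}.\tag{20}$$

Let $e'(z)$ count the edges in $\mathrm{New}(z)$. There are at most $Ns$ new pairs. Given $z^*$ and the within-block edges, $(p/q)^{e'(z)}$ therefore has mean at most $e^{Nsp}=e^{O(N)}$. By (20) and Markov's inequality, whp
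$$e'(z)\log(p/q)\le k(z)\log K+O(N)\quad\text{for all }z.$$
Hence $ge'(z)\le k(z)+o(N)$, and
$$\Phi(z)\le\sum_{\text{pieces }U}\big(g\,e(U)+1-t|U|\big)+o(N).$$

Each summand is at most $e(U)$. It is nonpositive if $U$ induces a tree. It is also nonpositive if $U$ lies in a regular block and $1/\eta\le|U|\le\zeta s$. Pieces in irregular blocks contribute $o_P(N)$. So do pieces that have fewer than $1/\eta$ nodes and contain a cycle.

For the maximizer, pieces larger than $\zeta s$ in regular blocks must therefore contribute at least $cN/2$. A regular block contributes at most $\mu s$. So at least $c'K$ blocks contain a cell larger than $\zeta s$, for a constant $c'>0$. A class contains at most $2/\zeta$ such cells. We can thus select $c'\zeta K/2$ of these cells, in distinct blocks and with distinct labels. Hence $1-\operatorname{err}\ge c'\zeta^2/2$ whp.

**Proof of (b) when $\mu>1$.** Choose $g>\gamma$ and $\eta>0$ with $c_0=1-g(\varrho+\eta)>0$. In particular $g<1$. For $z\in\mathcal Z$, now take as pieces one largest cell in each block, together with the connected components of all other cells.

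The union of the chosen largest cells and the set of kept edges determine the pieces. So (20) still holds. Non-edges have $\ell_e<0$, and eventually edges have $\ell_e\le g\log K$. Therefore
$$\frac{\ell(\mathrm{Keep}(z))}{\log K}-N+k(z)\le\sum_{\text{pieces }U}\big(g\,e(U)+1-|U|\big).$$

In a regular block, each summand is at most $1-c_0|U|$. So the largest cells of regular blocks contribute at most $-c_0(N-u(z))+o_P(N)$. Any other piece in a regular block contributes a nonpositive amount if it is a tree or has at least $1/c_0$ nodes. All remaining pieces contribute $o_P(N)$, as before. These error terms are uniform in $z$.

If $x(z)\ge\xi$, then $N-u(z)\ge\xi N$ by (12). Hence
$$K^{-N}e^{\ell(\mathrm{Keep}(z))}\le K^{-k(z)-c_0\xi N+o_P(N)}.$$
Summing with (20) gives (13). Since $s\to\infty$, Lemma 9 completes the proof. ∎

The role of the densest subgraph here parallels its role in the work of Ding and Du on correlated random graphs [DD].
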